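\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\claim}[2]{\medskip\noindent(#1) \emph{#2}\par\smallskip}

\title{Coloring (theta, wheel)-free graphs\\ without the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clock consists of a chordless cycle and a further vertex with two
nonadjacent neighbors on it. Every clock is a theta or a wheel.
Radovanovi\'c, Trotignon and Vu\v skovi\'c deduced from their
decomposition theorem that (theta, wheel)-free graphs satisfy
$\chi\leq\max\{3,\omega\}$ and can be optimally colored in time
$\mathcal O(n^5m)$. We give a short proof from first principles. It
applies to all clock-free graphs and lowers the running time to
$\mathcal O(n^3m)$.
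\end{abstract}

\section{Introduction}

We consider finite simple graphs. A graph is \emph{$H$-free} if none of
its induced subgraphs is isomorphic to $H$. Chordless cycles on four or
more vertices are called \emph{holes}. A \emph{theta} consists of three
internally disjoint paths with the same two ends, every two of which
induce a hole. A hole together with one more vertex $v$ is a
\emph{wheel} if $v$ has three or more neighbors in the hole, and a
\emph{clock} if $v$ has two nonadjacent neighbors in it. A clock that
is not a wheel is a theta. So all graphs in the class $\mathcal C$ of
(theta, wheel)-free graphs are clock-free.

Radovanovi\'c, Trotignon and Vu\v skovi\'c studied $\mathcal C$ in four
papers \cite{p1,p2,p3,p4}, the first of them with Diot. The main
theorem of Part III~\cite{p3} states that every $G\in\mathcal C$
satisfies $\chi(G)\leq\max\{3,\omega(G)\}$ and can be optimally colored
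in time $\mathcal O(n^5m)$. Its proof combines the decomposition
theorem of Part II, the extreme 2-joins of~\cite{tv}, the structure and
edge-coloring of chordless graphs~\cite{mft}, and a long case analysis
of edge-colorings with lists.

Our proof needs none of these. We show that a clock-free graph is
complete, or has a clique cutset, a vertex of degree at most 2, or an
even hole whose vertices all have degree at most $\omega$. In each case
induction gives the coloring. The only outside result used is Tarjan's
algorithm for finding a clique cutset, and it serves only to bound the
running time.

\subsection*{The results and the plan of the paper}

In Section~\ref{sec:cut}, we show that two nonadjacent neighbors of a
vertex $w$ can always be separated by deleting $w$ and a clique. This
is essentially a result of Chudnovsky, Hajebi and Spirkl
\cite[Section~4]{chs}, who obtained it by analyzing prisms, pyramids
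and thetas in order to bound treewidth. We derive it instead from the
existence of a hole through two given vertices. For $\mathcal C$, that
fact is deduced from the decomposition theorem in Part IV~\cite{p4};
here it gets a direct proof. The step from cycles to cutsets follows an
argument of Aboulker, Radovanovi\'c, Trotignon and
Vu\v skovi\'c~\cite{artv}.

In Section~\ref{sec:col}, we find the even hole and prove the main
theorem (Theorem~\ref{main}), for all clock-free graphs and with
running time $\mathcal O(n^3m)$. As in~\cite{mft,p3}, we look behind an
extremal cutset. Extending a coloring to an even cycle is a classical
device~\cite{ert}. In a line graph, our holes correspond to the
2-alternating cycles used in list edge-coloring (see~\cite{bkw}).

The last two sections are supplements, not needed for the main theorem.
They recover the other algorithms of~\cite{p3}. In
Section~\ref{sec:clique}, we treat maximum weight cliques and clique
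coloring, again from first principles. In Section~\ref{sec:stable}, we
treat maximum weight stable sets. There we do not know how to avoid the
decomposition theorem, and we quote it.

\subsection*{Terminology and notation}

The input of an algorithm has $n$ vertices and $m$ edges. We assume
that it has no isolated vertex, so $n=\mathcal O(m)$. We identify a set
of vertices with the subgraph that it induces. For such a set $Z$, we
write $N(Z)$ for the set of vertices outside $Z$ with a neighbor in
$Z$, and $N[Z]=Z\cup N(Z)$. Two disjoint sets are \emph{complete} to
each other if all edges between them are present, and
\emph{anticomplete} if none is.

Cliques may be empty. A \emph{star} is a set of vertices one of which,
its \emph{center}, is adjacent to all the others. A set $S$ of vertices
is a \emph{cutset} of $G$ if $G\sm S$ is disconnected, and it
\emph{separates} two vertices if they lie in different components of
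$G\sm S$. A vertex $v$ is \emph{simplicial} if $N(v)$ is a clique. The
\emph{diamond} is $K_4$ minus an edge, and the \emph{claw} is
$K_{1,3}$. If $ab$ is an edge of a diamond-free graph, then
$N[a]\cap N[b]$ is a clique, so $ab$ lies in just one maximal clique.

\section{Cutsets in clock-free graphs}\label{sec:cut}

Call a graph \emph{prime} if it is clock-free, is not complete and has
no clique cutset. In particular, prime graphs are connected. The first
lemma is known~\cite{aachsv,p1}, and we include its proof.

\begin{lemma}\label{basic}
A prime graph $G$ has no star cutset, no diamond and no simplicial
vertex. Every chordless path $xzy$ of $G$, and hence every vertex, lies
in a hole.
\end{lemma}

\begin{proof}
Suppose that $T$ is a minimal star cutset with center $v$. It is not a
clique, so it contains nonadjacent vertices $a$ and $b$. By minimality,
both have neighbors in every component of $G\sm T$. Chordless paths
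from $a$ to $b$ through two different components form a hole, which
gives a clock with $v$. So $G$ has no star cutset.

Let $xzy$ be a chordless path. Since the star $N[z]\sm\{x,y\}$ is not a
cutset, some chordless path from $x$ to $y$ avoids it. This path and
$z$ form a hole. A common neighbor of $x,z,y$ would give a clock with
this hole, so $G$ has no diamond. Finally, if $v$ were simplicial, then
$N[v]\neq V(G)$ and $N(v)$ would be a clique cutset.
\end{proof}

\begin{lemma}\label{hole}
In a prime graph $G$, every two nonadjacent vertices $x,y$ lie in a
common hole.
\end{lemma}

\begin{proof}
We use induction on the distance from $x$ to $y$. Distance 2 is covered
by Lemma~\ref{basic}. Otherwise, by induction, $y$ has a neighbor
$z\notin N[x]$ that lies in a hole $H$ with $x$. We may assume that
$y\notin H$. Let $z_1,z_2$ be the neighbors of $z$ in $H$, and let
$I=H\sm\{z,z_1,z_2\}$.

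The star $N[z]\sm\{y\}$ is not a cutset. So we may choose a shortest
path $P=y\ldots p$ that avoids it and ends in a vertex $p$ with a
neighbor in $I$. Then $P$ is disjoint from $H$, the set $P\sm p$ is
anticomplete to $I$, and $y$ is the only neighbor of $z$ in $P$. Since
$G$ is clock-free, $p\neq y$, and the neighbors of $p$ in $H$ form a
vertex or an edge of the path $H\sm z$. For $i=1,2$, let $H_i$ be the
subpath of $H\sm z$ from $z_i$ to the first neighbor of $p$. Then $x$
lies in $H_1$ or $H_2$, and $z_{3-i}\notin H_i$. Let $C_i$ be the cycle
formed by $z$, $P$ and $H_i$. Every chord of $C_i$ joins $z_i$ to
$P\sm p$.

If both $z_1$ and $z_2$ have neighbors in $P\sm p$, then a chordless
path between them through $P\sm p$ forms a hole with $I$, and this hole
gives a clock with $z$. So, by symmetry, $z_2$ has no neighbor in
$P\sm p$, and $C_2$ is a hole. We may assume that $x\notin C_2$, so
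$x\in C_1$. As $z_1$ is adjacent to $z$ and does not give a clock with
$C_2$, it has no neighbor in $P\sm y$. Hence $z_1y$ is the only
possible chord of $C_1$, and $C_1$ or $C_1\sm z$ induces a hole through
$x$ and $y$.
\end{proof}

A \emph{split} of a chordless path $xwy$ of $G$ is a partition
$(A,R,B)$ of $V(G)\sm\{w\}$ such that $x\in A$, $y\in B$, $R$ is a
clique, and $A$ is anticomplete to $B$.

\begin{lemma}\label{split}
In a clock-free graph $G$, every chordless path $xwy$ has a split.
\end{lemma}

\begin{proof}
Suppose not. Let $F$ be a minimal induced subgraph of $G\sm w$ that
contains $x$ and $y$ and in which no clique separates them. If $F$ has
a clique cutset $K$, then $x,y\in C\cup K$ for some component $C$ of
$F\sm K$. All chordless paths of $F$ from $x$ to $y$ stay in $C\cup K$,
so $C\cup K$ contradicts the minimality of $F$. Hence $F$ is prime. By
Lemma~\ref{hole} it has a hole through $x$ and $y$, and this hole gives
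a clock with $w$.
\end{proof}

A \emph{side} of $G$ is a nonempty connected set $Y$ such that
$N[Y]\neq V(G)$ and all vertices of $N(Y)$, except possibly one, form a
clique.

\begin{lemma}\label{side}
Let $G$ be prime.
\begin{itemize}
\item[(i)] If $Y$ is a side, then $N(Y)=Q\cup\{u\}$, where $Q$ is a
nonempty clique anticomplete to $\{u\}$.
\item[(ii)] If $(A,R,B)$ is a split of $xwy$, then every component of
$A$ or of $B$ is a side and contains a neighbor of $w$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $N(Y)$ is a cutset, so it is neither a clique nor a star. In
(ii), the neighborhood of the component lies in $R\cup\{w\}$, and $R$
is not a cutset.
\end{proof}

\section{Vertex coloring}\label{sec:col}

\begin{lemma}\label{even}
A prime graph $G$ of minimum degree at least $3$ has an even hole whose
vertices all have degree at most $\omega(G)$. Such a hole can be found
in time $\mathcal O(nm)$.
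\end{lemma}

\begin{proof}
Call a neighbor $w$ of $y$ the \emph{mate} of $y$ if
$K(y)=N[y]\sm\{w\}$ is a clique. By Lemma~\ref{basic}, $K(y)$ is then a
maximal clique, of size at least 3, and $yw$ is the only edge at $y$
that lies in no triangle. So the mate is unique, $K(y)$ is the only
maximal clique of size at least 3 that contains $y$, and
$\deg(y)=|K(y)|\leq\omega(G)$.

A \emph{link} is an edge each of whose ends is the mate of the other.
Distinct links are disjoint. Let $M$ be the loopless multigraph that
has an edge between $K(w)$ and $K(y)$ for every link $wy$. Suppose that
$M$ has a cycle, of length $t\geq 2$. Each of the $2t$ ends of its
links is adjacent to exactly two of the others: its mate, and the other
end lying in its clique. So these ends form the required hole. The mate
of $y$, if there is one, is found by inspecting all pairs in $N(y)$.
Hence $M$ can be built and searched in time $\mathcal O(nm)$. It
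remains to prove that $M$ has a cycle.

Take a split $(A,R,B)$ of any chordless path $xwy$. If $A=\{x\}$ and
$B=\{y\}$, then each of $x,y$ has two neighbors in $R$. Both then lie
in the unique maximal clique containing $R$, a contradiction. So by
Lemma~\ref{side}(ii) there is a side $Y$ for which $X=V(G)\sm N[Y]$ has
at least two vertices. Choose $Y$ maximal with this property, and write
$S=N(Y)=Q\cup\{u\}$ as in Lemma~\ref{side}(i).

\claim{1}{Each of $N(u)$ and $N(Q)$ contains at least two vertices of $X$.}

Let $Z$ be $\{u\}$ or $Q$, and suppose that $N(Z)\cap X\subseteq\{w\}$
for some $w\in X$. Then $Y\cup Z$ is a side, with neighborhood in
$(S\sm Z)\cup\{w\}$. By the maximality of $Y$, we have $X=\{w,z\}$ for
some $z$. If $Z=Q$, then $N(z)\subseteq\{u,w\}$. If $Z=\{u\}$, then
$Q\cup\{w\}$ is a cutset and hence not a star, so
$N(w)\subseteq\{u,z\}$. Either way some vertex has degree at most 2.
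This proves (1).

\claim{2}{If $xwy$ is a chordless path with $w\in X$, then $w$ is the
mate of $x$ or of $y$.}

Suppose first that $xwy$ has a split $(A,R,B)$ with
$R\cap Y=\emptyset$. Then $Y$ lies in a component $Y'$ of $A$, say. By
Lemma~\ref{side}(ii), $Y'$ is a side that contains a neighbor of $w$,
so $Y'\neq Y$. The maximality of $Y$ gives $B=\{y\}$. Hence
$N(y)\subseteq R\cup\{w\}$, and $w$ is the mate of $y$.

Otherwise, take any split $(A,R,B)$. The clique $R$ meets $Y$, so it
misses $X$. One of $S\sm A$ and $S\sm B$ is a clique. Indeed, this is
clear if $u\in A\cup B$; and if $u\in R$, then $Q$ misses $R$ and so
lies in $A$ or in $B$. By symmetry, let $R'=S\sm A$ be a clique. Note
that
\[
N(X\cap B)\subseteq R'\cup\{w\}.
\]
If $y\in X$, then $xwy$ has a split whose clique is $R'$, which misses
$Y$, contrary to our assumption. So $y\in R'$. Then $R'\cup\{w\}$ is a
star and cannot separate any vertex from $x$, so $X\cap B=\emptyset$.

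Thus $X\sm\{w\}\subseteq A$, and (1) gives $u\notin B$ and
$Q\not\subseteq B$. It follows that $y\in Q$, so $Q$ misses $A$, and so
$Q\cap R$ contains a vertex $q$. The set $B\sm Q$ lies in $Y$, where
$w$ has no neighbor. Hence $N(B\sm Q)\subseteq Q\cup R$. But $Q\cup R$
is a star with center $q$ and cannot separate any vertex from $x$, so
$B\subseteq Q$. Therefore $N[y]\sm\{w\}$ is contained in the clique
$N[y]\cap N[q]$. This proves (2).

\claim{3}{Every $w\in X$ is an end of a link $wy$ such that $y\in X$ or
$|K(y)\cap Q|\geq 2$.}

Let $D$ be the set of vertices whose mate is $w$. By (2), $N(w)\sm D$
is a clique. As $w$ is not simplicial, $D\neq\emptyset$. Suppose that
some $y\in D$ lies in $X$, and apply (2) to a path $wyz$ with
$z\in K(y)\sm\{y\}$. The edge $yz$ lies in a triangle, so $y$ is not
the mate of $z$. Hence $y$ is the mate of $w$, as required.

So let $D\subseteq S$. For every $y\in D$ the clique $K(y)$ meets $Y$,
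so $w$ is the only neighbor of $y$ in $X$. By (1), $D\subseteq Q$ and
$|Q|\geq2$. No edge from $w$ to $D$ lies in a triangle, so $D$ is a
single vertex $y$. Then $y$ is the mate of $w$, and $Q\subseteq K(y)$.
This proves (3).

\medskip
Let $M'$ be the subgraph of $M$ formed by the links that meet $X$. By
(3) it has an edge. Let $K$ be a vertex of $M'$ with $|K\cap Q|\leq1$.
By (3), $K$ meets $X$, so it misses $Y$. As $u$ has no neighbor in $Q$,
we have $|K\cap S|\leq1$, and hence $|K\cap X|\geq2$. By (3) again, $K$
has degree at least 2 in $M'$. At most one maximal clique of $G$
contains two vertices of $Q$. So $M'$ has at most one vertex of degree
less than 2, and therefore it has a cycle.
\end{proof}

For the running time we use the following result.

\begin{theorem}[Tarjan \cite{tarjan}]\label{tarjan}
In time $\mathcal O(nm)$ one can decide whether a graph has a clique
cutset. If it has one, then in the same time one can partition its
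vertices into a clique $K$ and nonempty anticomplete sets $A,B$ such
that $A\cup K$ has no clique cutset.
\end{theorem}

\begin{theorem}\label{main}
Every clock-free graph $G$, and in particular every $G\in\mathcal C$,
satisfies $\chi(G)\leq\max\{3,\omega(G)\}$. Moreover, the following
task can be performed within the stated time.
\begin{description}
\item[Input:] A clock-free graph $G$.
\item[Output:] An optimal coloring of $G$.
\item[Running time:] $\mathcal O(n^3m)$.
\end{description}
\end{theorem}

\begin{proof}
Let $s=\max\{3,\omega(G)\}$. We color an induced subgraph $F$ of $G$
with colors from $\{1,\dots,s\}$ by the first of the following rules
that applies. The rules do not require $s$ to be known.
\begin{enumerate}
\item If $F$ is complete, use the colors $1,\dots,|V(F)|$.
\item If $F$ has a clique cutset, take $A,K,B$ as in
Theorem~\ref{tarjan}. Color $A\cup K$ and $B\cup K$ recursively, and
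permute the colors in use so that the two colorings agree on $K$.
\item If $F$ has a vertex $v$ of degree at most 2, color $F\sm v$
recursively and give $v$ one of the colors $1,2,3$.
\item Otherwise, take the even hole $H$ given by Lemma~\ref{even} and
color $F\sm H$ recursively. Each $v\in H$ has $\deg_F(v)-2$ colored
neighbors. So it has a list $L(v)$ of two available colors, both at
most $\deg_F(v)\leq s$. If all lists are equal, alternate their two
colors along $H$. If not, write $H=v_1\ldots v_kv_1$ with
$L(v_1)\neq L(v_k)$. Give $v_1$ a color from $L(v_1)\sm L(v_k)$, and
color $v_2,\dots,v_k$ greedily from their lists.
\end{enumerate}
Hence $\chi(G)\leq s$. The coloring obtained is optimal unless $G$ is
bipartite, and bipartite graphs are recognized and optimally colored in
linear time.

Apart from its recursive calls, each call takes time $\mathcal O(nm)$.
Every nonadjacent pair of vertices of $F$ is passed on to at most one
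recursive call. Under each of rules 2--4, some such pair is passed on
to none (for rule 3, recall that every vertex of a prime graph lies in
a hole). So these rules are applied at most $\binom n2$ times in all,
and the total time is $\mathcal O(n^3m)$.
\end{proof}

\section{Cliques and clique coloring}\label{sec:clique}

A vertex is \emph{bisimplicial} if its neighborhood is the union of two
anticomplete cliques. For $\mathcal C$, the next statement is proved
in~\cite{p3}.

\begin{theorem}
If $G$ is clock-free and $K\neq V(G)$ is a clique, then some vertex
outside $K$ is bisimplicial in $G$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. The statement is clear for complete
graphs. If $G$ has a clique cutset $K'$, then some component $C$ of
$G\sm K'$ misses $K$, and we apply induction to $C\cup K'$ and $K'$. So
let $G$ be prime. We may assume that $K$ contains a vertex $x$. As $x$
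lies in a hole, Lemmas~\ref{split} and~\ref{side}(ii) give a side $Y$
containing $x$. Choose $Y$ maximal, write $N(Y)=Q\cup\{u\}$ as in
Lemma~\ref{side}(i), and let $X=V(G)\sm N[Y]$. Then $X$ misses $K$.
Since $Q$ is not a cutset, $u$ has a neighbor $w\in X$.

Suppose that $uwy$ is a chordless path with $y\in X$, and let $(A,R,B)$
be a split of it. If $R$ meets $Y$, then it misses $X$, so
$N(X\cap B)\subseteq Q\cup\{w\}$ and there is also a split whose clique
is $Q$. We may therefore assume that $R$ misses $Y$. Then $Y\cup\{u\}$
lies in a component of $A$, which is a larger side, a contradiction.
So $N(w)$ is the union of $N(w)\cap Q$ and $N(w)\cap N[u]$. Since $G$
is diamond-free, these are anticomplete cliques.
\end{proof}

Two consequences follow as in~\cite{p3}. Delete bisimplicial vertices
one at a time, finding each in time $\mathcal O(nm)$. When $v$ is
deleted, record the two cliques whose union is its current closed
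neighborhood. Every clique of $G$ lies in a recorded one, so for
nonnegative weights a maximum weight clique is found in time
$\mathcal O(n^2m)$. Next, put the vertices back in reverse order. Give
$v$ a color from $\{1,2,3\}$ that differs from the color of one other
vertex, if there is one, in each of its two cliques. Then no maximal
clique of size at least 2 is monochromatic, that is, $G$ is
3-clique-colorable.

\section{A note on the stable set problem}\label{sec:stable}

The stable set algorithm of~\cite{p3} uses a tree of non-crossing
extreme 2-joins and enlarged basic classes. We replace these by
Menger's theorem, after extracting one property from the following
result.

\begin{theorem}[\cite{p1,p2}]\label{dec}
Let $G\in\mathcal C$ have no clique cutset, and suppose that two
nonadjacent vertices of $G$ are centers of claws. Then $V(G)$ has a
partition $(X_1,X_2)$, with disjoint nonempty sets
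$A_i,B_i\subseteq X_i$, such that for $i=1,2$:
\begin{itemize}
\item[(i)] $A_1$ is complete to $A_2$, $B_1$ is complete to $B_2$, and
no other edge joins $X_1$ to $X_2$;
\item[(ii)] $A_1\cup A_2$ is a clique or one of $A_1,A_2$ is a single
vertex, and likewise for $B_1,B_2$;
\item[(iii)] $|X_i|\geq4$, and $A_i$ is not complete to $B_i$;
\item[(iv)] the graph $G_i$ obtained from $X_i$ by adding a chordless
path $p_App_B$, and joining $p_A$ to $A_i$ and $p_B$ to $B_i$, is in
$\mathcal C$ and has no clique cutset.
\end{itemize}
\end{theorem}

Indeed, in the basic graphs of~\cite{p2} the centers of claws form a
clique, so $G$ has a 2-join. By~\cite{p1}, this 2-join is consistent,
which gives (ii) and (iii), and its blocks satisfy (iv). (By
consistency, a set $X_i$ of size 3 would be a chordless path with ends
$A_i$ and $B_i$, which the definition of a 2-join forbids.)

A \emph{system} is a bipartite graph whose two classes of nodes are
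called \emph{points} and \emph{lines}. Two points \emph{conflict} if
they have a common neighbor. A \emph{packing} is a set of points no two
of which conflict. A system is \emph{thin} if every two points joined
by three internally disjoint paths conflict. Deleting points preserves
thinness. Let $J(G)$ be the incidence graph of the vertices (points)
and maximal cliques (lines) of $G$. Its packings are the stable sets of
$G$.

\begin{lemma}\label{thin}
If $G\in\mathcal C$ has no clique cutset, then $J(G)$ is thin.
\end{lemma}

\begin{proof}
Let $G$ be a smallest counterexample, with nonadjacent vertices $u,v$
joined by three internally disjoint paths of $J(G)$. Each of $u,v$ lies
in three maximal cliques and $G$ is diamond-free, so
Theorem~\ref{dec} applies. Let $t_A$ be the line $A_1\cup A_2$ if this
set is a clique, and otherwise the point that forms $A_1$ or $A_2$.
Define $t_B$ likewise, and let $T=\{t_A,t_B\}$. Let $J_i$ consist of
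the points of $X_i\sm T$ and the lines outside $T$ that contain one of
them. By (i)--(iii), $J_1$ and $J_2$ partition $J(G)\sm T$ and are
anticomplete.

As $T$ does not separate $u$ from $v$, we may assume that
$u,v\notin J_2$. We may also assume that at most one of the three paths
meets $J_2$: this is automatic unless $T=\{u,v\}$, and in that case it
holds after exchanging $J_1$ and $J_2$ if necessary. Now $J(G_1)$
consists of a copy of $J_1\cup T$ and a path from $t_A$ to $t_B$
through $p$. (Here $t_A$ is represented by $A_1\cup\{p_A\}$ if it is a
line and by $p_A$ if it is a point of $X_2$, and likewise for $t_B$.)
The copies of $u$ and $v$ do not conflict, and the path through $p$ can
replace the passage through $J_2$. So $G_1$ is a smaller
counterexample.
\end{proof}

\begin{lemma}\label{atom}
If $G\in\mathcal C$ has no clique cutset, then for any real weights a
maximum weight stable set of $G$ can be found in time
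$\mathcal O(n^6)$.
\end{lemma}

\begin{proof}
Starting with $J(G)$, we recursively find an optimal packing of a thin
system $J$. Call a point of degree at least 3 a \emph{hub}, and let $k$
be the number of hubs. Suppose first that the hubs pairwise conflict.
Then a packing contains at most one of them, and we try all $k+1$
choices. The points that remain available have degree at most 2. They
can be viewed as edges between lines, after adding private lines where
needed. So each choice leaves a weighted matching problem.

Otherwise, by Menger's theorem, some two hubs are separated by a
minimal set $T$ of at most two nodes. One of the two lies in a
component $C$ of $J\sm T$ that contains $h\leq k/2$ hubs. By adding
isolated lines to $J$ and to $T$, assume that $T=\{t_1,t_2\}$. If $t_i$
is a line, let $U_i=N(t_i)\cap C$ and $W_i=N(t_i)\sm C$. If $t_i$ is a
point, let $W_i=\{t_i\}$, and let $U_i$ be the set of points of $C$
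that share a line of $C$ with $t_i$. The conflicts between $C$ and the
rest of $J$ are exactly the pairs in $U_1\times W_1$ and
$U_2\times W_2$.

Recursively find optimal packings among the points of $C$, $C\sm U_2$,
$C\sm U_1$ and $C\sm(U_1\cup U_2)$, and let their weights be $d,a,b,c$.
Both $a$ and $b$ lie between $c$ and $d$. These four numbers are what
$C$ can add to a packing outside $C$ that meets, respectively, neither
$W_i$, only $W_2$, only $W_1$, or both.

If $t_1,t_2$ are points with a common line in $C$, replace $C$ by that
line, and lower the weights of $t_1$ and $t_2$ by $d-b$ and $d-a$
respectively. Otherwise we use the even and odd blocks of~\cite{tv}:
replace $C$ by the interior of a new path from $t_1$ to $t_2$, whose
interior points have, in order, the weights
\[
\begin{array}{ll}
d-b,\quad c+d-a-b,\quad d-a &\quad\text{if } a+b\leq c+d,\\[2pt]
a-c,\quad a+b-c-d,\quad a+b-c-d,\quad b-c &\quad\text{otherwise.}
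\end{array}
\]
In the four situations above this path adds $d+e$, $a+e$, $b+e$ and
$c+e$, where $e=d-a-b$ for the first row and $e=a+b-2c-d$ for the
second. So in all cases the part outside $C$ of an optimal packing of
the new system, completed by one of the four packings, is optimal in
$J$.

The new system has at most $k-h$ hubs. It is thin, because conflicts
between the remaining old points are unchanged, and if the new path
lies in a cycle, then by the minimality of $T$ it can be rerouted
through $C$. We solve it recursively.

Since $4h^3+(k-h)^3\leq k^3$, induction shows that a system with at
most $k$ hubs, where $k\geq1$, leads to at most $2k^3$ matching
problems. Each branch of the recursion has at most $n$ replacements, so
all systems have $\mathcal O(n)$ points and $\mathcal O(m)$ edges. Each
reduction therefore takes time $\mathcal O(n^3)$, and so does each
matching problem~\cite{lawler}.
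\end{proof}

\begin{theorem}
A maximum weight stable set of a weighted graph $G\in\mathcal C$ can be
found in time $\mathcal O(n^6m)$.
\end{theorem}

\begin{proof}
We follow Tarjan~\cite{tarjan}. While $G$ has a clique cutset, take
$A,K,B$ as in Theorem~\ref{tarjan}. Find optimal stable sets of $A$,
and of $A\sm N(v)$ for each $v\in N(A)$, by applying Lemma~\ref{atom}
to $A\cup K$ with negative weights on the excluded vertices. Lower the
weight of each such $v$ by the difference between the two optima, and
delete $A$. An optimal stable set of the remaining graph has at most
one vertex in $K$, and the corresponding set in $A$ completes it to an
optimal stable set of $G$. When no clique cutset remains, apply
Lemma~\ref{atom} once more. Every other application can be charged to
its own deleted vertex or edge, so there are $\mathcal O(m)$ in all.
\end{proof}

\end{document}
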